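\documentclass[a4paper,12pt]{article}
\usepackage{enumerate,theorem}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[height=22.5cm,width=15cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\tilde{\mathcal{A}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\parag}[1]{\paragraph{\sc{#1.}}}
\newcommand{\qed}{\hfill$\blacksquare$}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title{Semi-simplicity of frescos:\\ a short proof of the stratification theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
A fresco is a geometric (a,b)-module with one generator. D.~Barlet proved that the isomorphism classes of frescos with given fundamental invariants carry an algebraic stratification, invariant under changes of variable, which ends with the semi-simple frescos. Its successive equations are given by his $\beta$-invariant. We give a short proof of this theorem. One triangular system of first order equations, solved by the method of Frobenius, produces explicit polynomials defining all the strata at once, and $\beta$ is a constant multiple of one of them. The same system gives the uniqueness of the principal Jordan-H\"older sequence and the characterization of semi-simplicity by the order of the Jordan-H\"older quotients. An example shows that the equations of a stratum cannot always be chosen invariant under isomorphism outside the previous stratum.

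\parag{AMS Classification} 32 S 25, 32 S 40, 34 E 05.

\parag{Key words} Fresco, (a,b)-module, semi-simplicity, $\beta$-invariant, method of Frobenius.

\tableofcontents

\section*{Introduction}

Near a singular fibre $\{f=0\}$ of a holomorphic function, the periods of a relative de Rham class have expansions in powers of $s=f$ and of $\log s$. Let $a$ be multiplication by $s$ and let $b$ be integration from $0$. Under these two operators the vector of all periods of the class generates a module called a {\bf fresco}, which is {\bf semi-simple} when no logarithm occurs.

A fresco $E$ of rank $k$ has a canonical flag $F_1\subset\dots\subset F_k=E$, its principal Jordan-H\"older sequence. The main theorem of Barlet's paper [B.13] (theorem 3.2.8, with proposition 3.2.4) says that the conditions ``every $F_{i+h}/F_i$ is semi-simple'', for $h=1,\dots,k$, define an algebraic stratification of the set of isomorphism classes of frescos with given fundamental invariants. This stratification is invariant under changes of variable, and it is cut out by a numerical invariant $\beta$.

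In [B.13] the number $\beta(E)$ is constructed by induction on the rank. One builds a family $G^\tau$ of corank one sub-modules of $E$, proves that annihilators depend polynomially on generators, and deduces that $\tau\mapsto\beta(G^\tau)$ is a polynomial. This polynomial is constant because it vanishes either everywhere or nowhere. The argument also relies on the classification in rank $2$ and on the theory of the semi-simple part. We know of no other proof. The one given here uses none of these tools, and no result of [B.13].

\smallskip

In section 1 we write $b^{-1}a$ in a basis where it is bidiagonal. The uniqueness of the principal Jordan-H\"older sequence ([B.13], theorem 1.2.5) follows in a few lines.

\smallskip

In section 2 we try to diagonalize this operator. For each pair $i<j$ one coefficient $\rho_{ij}$ obstructs the process, and a sub-quotient of the flag is semi-simple exactly when its obstructions vanish. This is the classical test for logarithmic solutions of Frobenius [F.1873], applied in the variable $b$. Barlet solves the same system in ranks $2$ and $4$ ([B.13], lemma 1.2.6 and section 2.6), and he states the resulting formula for $\beta$ in rank $3$ (lemma 3.2.5). The link between semi-simplicity and the nilpotent part of the monodromy is also his, see [B.23]. Our contribution is to observe that this computation, done in any rank, can replace the whole inductive construction.

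\smallskip

In section 3 we show that an obstruction is an invariant as soon as the shorter ones vanish, and we obtain the theorem (theorem \ref{main}). Two complements, not needed for its proof, identify our $\beta$ with that of [B.13] and compute its weight. The word ``algebraic'' is used in two senses in [B.13]. We use the one in which the theorem is proved there, and a final example shows that the theorem would be false in the other (see sections \ref{poly} and \ref{example}).

\section{Preliminaries.}

\subsection{Frescos and adapted bases.}

We write $\N=\{0,1,2,\dots\}$ and $K=\C((b))$. An {\bf (a,b)-module} is a free $\C[[b]]$-module $E$ of finite rank with a $\C$-linear map $a$ such that $a(Sx)=Sax+b^2S'x$ for $S\in\C[[b]]$. It is a left module over the $b$-adic completion $\A$ of $\C\langle a,b\rangle/(ab-ba-b^2)$, and it is {\bf monogenic} if it has one generator over $\A$. A sub-module $F$ is {\bf normal} if $E/F$ has no $b$-torsion. We denote by $E_\lambda$ the module $\C[[b]]e$ with $ae=\lambda be$. A generator satisfying this relation is called {\bf standard}; it is unique up to $\C^*$.

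The module $E$ has a {\bf simple pole} if $aE\subset bE$. It is {\bf regular} if it embeds in a module with a simple pole, and {\bf semi-simple} if it embeds in a finite direct sum of modules $E_\lambda$. A {\bf fresco} is a monogenic regular (a,b)-module whose Bernstein polynomial has negative rational roots.

A {\bf J-H. sequence} of $E$ is a chain $0=F_0\subset\dots\subset F_k=E$ of normal sub-modules with $F_j/F_{j-1}\simeq E_{\lambda_j}$. Its {\bf exponents} are the numbers
$$\mu_j:=\lambda_j+j .$$
We quote only the following basic facts on (a,b)-modules.
\begin{enumerate}[(A)]
\item The regular modules of rank $1$ are the $E_\lambda$, and every regular module has a J-H. sequence [B.93].
\item The exponents of a fresco of rank $k$ are rational and $>k$, and up to order they do not depend on the J-H. sequence. Conversely, for rational numbers $\lambda_j>k-j$ and series $S_j\in1+b\C[[b]]$, the module
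$$\A\big/\A(a-\lambda_1b)S_1^{-1}(a-\lambda_2b)\cdots S_{k-1}^{-1}(a-\lambda_kb)$$
is a fresco of rank $k$ ([B.09], section 3).
\end{enumerate}
The next lemma is also in [B.09]. We include its short proof.

\begin{lemma}\label{basis}
Let $(F_j)$ be a J-H. sequence of a monogenic (a,b)-module $E$. Any lift $e_k$ of a standard generator of $E/F_{k-1}$ is part of a basis $e_1,\dots,e_k$ such that $e_1,\dots,e_j$ span $F_j$ and
\begin{equation}\label{rel}
(a-\lambda_1b)e_1=0,\qquad (a-\lambda_{j+1}b)e_{j+1}=S_je_j,\qquad S_j\in1+b\C[[b]].
\end{equation}
\end{lemma}

\parag{Proof} On $E/bE$ the map $a$ is nilpotent and has a cyclic vector, so it is a single Jordan block. The image of $F_j$ is stable of dimension $j$, so it is $\ker a^j$. Hence, if $e_{j+1}$ lifts a standard generator of $F_{j+1}/F_j$, the element $(a-\lambda_{j+1}b)e_{j+1}$ of $F_j$ generates $F_j/F_{j-1}$. Dividing it by a suitable $S_j\in1+b\C[[b]]$ gives a lift $e_j$ of a standard generator. \qed

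\bigskip

We call such a basis {\bf adapted}. The module defined by (\ref{rel}) is the one displayed in (B), with $e_k=[1]$. Note that
\begin{equation}\label{modb}
a^{k-1}e_k\equiv e_1 \pmod{bE},\qquad a^{k-1}F_{k-1}\subset bE,\qquad a^kE\subset bE .
\end{equation}

On $E[b^{-1}]$ put $D:=b^{-1}a$, so that $D(Vx)=VDx+bV'x$ for $V\in K$. The vectors
$$f_j:=b^je_j$$
satisfy $Df_1=\mu_1f_1$ and $Df_{j+1}=\mu_{j+1}f_{j+1}+S_jf_j$. So for $\mu\in\C$ and $V_j\in K$,
\begin{equation}\label{system}
(D-\mu)\sum_{j=1}^kV_jf_j=\sum_{j=1}^k\big(bV_j'-(\mu-\mu_j)V_j+S_jV_{j+1}\big)f_j ,
\end{equation}
where $S_kV_{k+1}$ is read as $0$. This is the triangular system used throughout.

\subsection{The principal Jordan-H\"older sequence.}

Fix a total order on $\mathbb{Q}/\mathbb{Z}$. Order $\mathbb{Q}$ first by the class modulo $\mathbb{Z}$, then in the usual way inside each class, and write $\preceq$ for this order. A J-H. sequence of a fresco is {\bf principal} if $\mu_1\preceq\dots\preceq\mu_k$. Such a sequence exists (this is reproved in corollary \ref{orders}). By (B) its numbers $\lambda_1,\dots,\lambda_k$ depend only on $E$. They are the {\bf fundamental invariants} of $E$.

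\begin{prop}\label{unique}
A fresco has at most one principal J-H. sequence.
\end{prop}

\parag{Proof} Take a basis adapted to a principal sequence. It is enough to show that the kernel of $a-\lambda_1b$ on $E$ lies in $F_1$. Indeed this kernel then generates $F_1$, and we can repeat the argument in $E/F_1$.

Let $y$ be in the kernel and write $by=\sum V_jf_j$. Then $V_1\in\C[[b]]$ and $(D-\mu_1)by=0$. The system (\ref{system}) gives $S_1V_2=-bV_1'$, and then successively $V_j\in b\C[[b]]$ for all $j\ge2$. Suppose that the last non-zero coefficient $V_m$ has $m\ge2$. From $bV_m'=(\mu_1-\mu_m)V_m$ we see that $\mu_1-\mu_m$ is a positive integer, which contradicts $\mu_1\preceq\mu_m$. \qed

\subsection{Changes of variable.}

A {\bf change of variable} is a series $\theta\in a\C[[a]]$ with $\chi:=\theta'(0)\neq0$. Let $G$ be an (a,b)-module such that $a$ is nilpotent on $G/bG$. Since $ab^n=b^n(a+nb)$, the map $a$ is nilpotent on every $b^nG/b^{n+1}G$, and so $\C[[a]]$ acts on every $b^nG$, $n\in\mathbb{Z}$. Following [B.11], we let $\theta_*G$ be the space $G$ with the operators
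$$\tilde a:=\theta(a),\qquad \tilde b:=b\,\theta'(a).$$
The identity $\theta(a)b=b\theta(a)+b\theta'(a)b$ gives $\tilde a\tilde b-\tilde b\tilde a=\tilde b^2$. As $\theta'(a)$ is bijective on each $b^nG$, the map $\tilde b$ is injective and $\tilde b^nG=b^nG$. Thus $\theta_*G$ is an (a,b)-module of the same rank. The functor $\theta_*$ changes neither the spaces nor the maps, so it preserves inclusions, quotients and direct sums. Its inverse is $(\theta^{-1})_*$. The following properties are known from [B.11].

\begin{lemma}\label{change}
\begin{enumerate}[i)]
\item If $G$ has a simple pole, so has $\theta_*G$, and on $\bigoplus_n b^nG/b^{n+1}G$ the operators $\tilde D:=\tilde b^{-1}\tilde a$ and $\tilde b$ act as $D$ and $\chi b$.
\item The functor $\theta_*$ preserves semi-simple modules, J-H. sequences with their exponents, and frescos.
\end{enumerate}
\end{lemma}

\parag{Proof} We have $\tilde D=\theta'(a)^{-1}D\,(\theta(a)/a)$, and $a$ kills each $b^nG/b^{n+1}G$ when the pole is simple. This gives i). With (A) it follows that $\theta_*E_\lambda\simeq E_\lambda$, whence the first two assertions of ii). If $E$ is a fresco, $\tilde a$ is again a single Jordan block on $E/bE$. So $\theta_*E$ is monogenic, and it is a fresco by lemma \ref{basis} and (B). \qed

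\section{Semi-simplicity.}

\subsection{Eigenvectors of $b^{-1}a$.}

\begin{lemma}\label{ss}
An (a,b)-module $G$ is semi-simple if and only if $G[b^{-1}]$ has a $K$-basis of eigenvectors of $D$. In that case its sub-modules and its quotients by normal sub-modules are semi-simple, and $\ker(D-\mu)^2=\ker(D-\mu)$ in $G[b^{-1}]$ for all $\mu\in\C$.
\end{lemma}

\parag{Proof} The $K$-line through an eigenvector is a simple module over the ring of differential operators $K\langle D\rangle$. Over any ring, a sub-module or a quotient of a finite direct sum of simple modules is isomorphic to the direct sum of some of them. So the existence of an eigenbasis passes to sub-modules and quotients. In particular it holds when $G$ is semi-simple.

Conversely, let $(y_i)$ be an eigenbasis, with eigenvalues $\nu_i$. For $n$ large, $G$ lies in $\bigoplus_i\C[[b]]b^{-n}y_i\simeq\bigoplus_iE_{\nu_i-n}$, so it is semi-simple. The last assertion holds because $D$ multiplies the coefficient of $b^my_i$ by $\nu_i+m$. \qed

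\subsection{The obstructions.}

For $\nu\in\C$ and $W=\sum w_nb^n\in\C[[b]]$ put
$$I_\nu(W):=\sum_{n\neq\nu}\frac{w_n}{\nu-n}\,b^n,\qquad
[W]_\nu:=\begin{cases}w_\nu&\text{if }\nu\in\N,\\ 0&\text{otherwise.}\end{cases}$$
Then $V=I_\nu(W)$ satisfies
\begin{equation}\label{ode}
bV'-\nu V+W=[W]_\nu\,b^\nu ,
\end{equation}
the right-hand side being $0$ when $\nu\notin\N$.

Let $E$ be a fresco with any J-H. sequence and an adapted basis. For each $j$ put $V_{jj}:=1$, and for $i=j-1,\dots,1$ put
$$V_{ij}:=I_{\mu_j-\mu_i}(S_iV_{i+1,j}),\qquad \rho_{ij}:=[S_iV_{i+1,j}]_{\mu_j-\mu_i}.$$
By (\ref{system}) and (\ref{ode}), the vector $x_j:=\sum_{i\le j}V_{ij}f_i$ satisfies
\begin{equation}\label{key}
(D-\mu_j)x_j=\sum_{i<j}\rho_{ij}\,b^{\mu_j-\mu_i}f_i .
\end{equation}
Write $S_l=\sum_n s^l_nb^n$, with $s^l_0=1$. Unwinding the recursion gives
\begin{equation}\label{formula}
\rho_{ij}=\sum_{n_i+\dots+n_{j-1}=\mu_j-\mu_i}\ 
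\frac{s^i_{n_i}\cdots s^{j-1}_{n_{j-1}}}{\prod_{l=i+1}^{j-1}(\mu_j-\mu_l-n_l-\dots-n_{j-1})}\,,
\end{equation}
where the $n_l$ run over $\N$ and the terms with a zero denominator are omitted. So $\rho_{ij}$ is a polynomial in the coefficients of $S_i,\dots,S_{j-1}$. It involves the exponents only through their differences, and it is zero unless $\mu_j-\mu_i\in\N$.

\begin{prop}\label{criterion}
The module $F_j/F_{i-1}$ is semi-simple if and only if $\rho_{lm}=0$ whenever $i\le l<m\le j$.
\end{prop}

\parag{Proof} If these numbers vanish, (\ref{key}) shows that the classes of $x_i,\dots,x_j$ form an eigenbasis of $(F_j/F_{i-1})[b^{-1}]$.

Otherwise choose $\rho_{lm}\neq0$ in this range with $m-l$ minimal. Modulo $F_{l-1}[b^{-1}]$ we have
$$(D-\mu_m)x_m=\rho_{lm}b^{\mu_m-\mu_l}f_l\neq0,\qquad (D-\mu_m)^2x_m=0 .$$
By lemma \ref{ss} the sub-quotient $F_m/F_{l-1}$ is not semi-simple, and so neither is $F_j/F_{i-1}$. \qed

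\subsection{The order of the exponents.}

We recover at once lemma 2.5.2 and proposition 2.5.3 of [B.13].

\begin{cor}\label{orders}
Every fresco $E$ has a principal J-H. sequence. Moreover the following are equivalent:
\begin{enumerate}[i)]
\item $E$ is semi-simple;
\item the exponents are distinct, and every ordering of them comes from a J-H. sequence;
\item the exponents of some J-H. sequence are strictly decreasing for $\preceq$.
\end{enumerate}
\end{cor}

\parag{Proof} Suppose that $\rho_{j,j+1}=0$. Then $q:=\mu_{j+1}-\mu_j$ is not zero, because $[S_j]_0=1$. Modulo $F_{j-1}[b^{-1}]$, the vector $b^{-j}x_{j+1}=be_{j+1}+V_{j,j+1}e_j$ is an eigenvector for $\mu_{j+1}-j$, and $V_{j,j+1}(0)=1/q$. So it spans a normal sub-module of $F_{j+1}/F_{j-1}$. In the quotient $e_j=-bV_{j,j+1}^{-1}e_{j+1}$, so this quotient is $E_{\lambda_{j+1}-q}$. We obtain a new J-H. sequence in which $\mu_j$ and $\mu_{j+1}$ are exchanged.

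If $\mu_{j+1}\prec\mu_j$ then $q\notin\N$, so $\rho_{j,j+1}=0$. Hence the exponents can always be sorted in increasing order. Under i), every exchange is possible in every J-H. sequence and neighbouring exponents are never equal, which gives ii). Clearly ii) implies iii). Under iii), no $\mu_j-\mu_i$ with $i<j$ is in $\N$, so all the $\rho_{ij}$ vanish and i) holds. \qed

\section{Numerical criteria and the stratification.}

\subsection{Polynomial functions.}\label{poly}

Fix the fundamental invariants $\lambda_1,\dots,\lambda_k$ of some fresco, and let $\F$ be the set of isomorphism classes of frescos with these invariants. From now on $(F_j)$ is the principal J-H. sequence. Let $s=(s^j_n)_{1\le j<k,\,n\ge1}$ be the family of non-constant coefficients of the $S_j$, and let $E(s)$ be the fresco defined by (\ref{rel}). By lemma \ref{basis} every class in $\F$ is some $[E(s)]$. (In [B.13] the operator in (B) has a last factor $S_k^{-1}$, which only changes the generator.)

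\begin{defn}
A function $\varphi$ on a subset $\mathcal G\subset\F$ is a {\bf polynomial} if there is $\Phi\in\C[s]$ with $\varphi([E(s)])=\Phi(s)$ whenever $[E(s)]\in\mathcal G$. An {\bf algebraic stratification} is a finite decreasing chain of subsets, starting with $\F$, in which each term is the common zero set of finitely many polynomials on the previous term.
\end{defn}

The notion of polynomial is that of [B.13], and the notion of stratification is the one established by the proof given there. Definition 3.1.4 of [B.13] asks for polynomials on the whole of $\F$, and the remark which follows it treats the two requirements as equivalent. Section \ref{example} shows that they are not.

\subsection{The $\beta$-invariant.}\label{beta}

Let $k\ge2$, and assume that $F_{k-1}$ and $E/F_1$ are semi-simple. By proposition \ref{criterion} all the $\rho_{ij}$ vanish except perhaps $\rho_{1k}$, and $E$ is semi-simple if and only if $\rho_{1k}=0$. Put $p:=\mu_k-\mu_1$.

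\begin{lemma}\label{invariant}
The number $\rho_{1k}$ depends only on the isomorphism class of $E$. If $p\in\N$, it is the only $c\in\C$ for which the equation
\begin{equation}\label{char}
(D-\mu_k)x=c\,b^pf_1,\qquad x\in f_k+F_{k-1}[b^{-1}],
\end{equation}
has a solution.
\end{lemma}

\parag{Proof} If $p\notin\N$ then $\rho_{1k}=0$, so let $p\in\N$. By (\ref{key}), $x_k$ is a solution for $c=\rho_{1k}$. If $x$ is a solution for some $c$, then $x-x_k$ lies in $F_{k-1}[b^{-1}]$ and is killed by $(D-\mu_k)^2$. By lemma \ref{ss} it is killed by $D-\mu_k$, so $c=\rho_{1k}$.

The flag $(F_j)$ is intrinsic by proposition \ref{unique}. Let $(e'_j)$ be another adapted basis. Multiplying all its vectors by one constant does not change its relations, so we may assume $e'_k\in e_k+F_{k-1}$. Then $e'_1\equiv e_1$ modulo $bE$ by (\ref{modb}). Both are standard generators of $F_1$, so $e'_1=e_1$. The two bases therefore give the same equation (\ref{char}). \qed

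\bigskip

To agree with the normalization of [B.13] (see proposition \ref{theme}) we define
$$\beta(E):=C\rho_{1k},\qquad C:=\prod_{j=2}^{k-1}(\mu_k-\mu_j).$$
The constant $C$ is not zero. Otherwise $k\ge3$ and $\mu_{k-1}=\mu_k$, so $\rho_{k-1,k}=1$ and $E/F_1$ would not be semi-simple. Hence {\em $E$ is semi-simple if and only if $\beta(E)=0$}.

\subsection{The stratification theorem.}

For $h\in[1,k]$ let $\F_h$ be the set of classes $[E]\in\F$ such that $F_{i+h}/F_i$ is semi-simple for every $i\in[0,k-h]$. Thus $\F_1=\F$, and $\F_k$ is the set of semi-simple classes.

\begin{thm}[Barlet]\label{main}
The sets $\F_1\supset\F_2\supset\dots\supset\F_k$ form an algebraic stratification of $\F$, invariant under every change of variable. More precisely:
\begin{enumerate}[i)]
\item $[E(s)]\in\F_h$ if and only if the polynomials $\rho_{ij}$ with $0<j-i<h$ vanish at $s$;
\item for $h\ge2$, the functions $[E]\mapsto\beta(F_{i+h}/F_i)$, $i\in[0,k-h]$, are polynomials on $\F_{h-1}$, and their common zero set is $\F_h$;
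\item $[E]\in\F_h$ if and only if $[\theta_*E]\in\F_h$.
\end{enumerate}
\end{thm}

\parag{Proof} Assertion i) is proposition \ref{criterion}, and it gives the inclusions.

Let $E=E(s)$ have its class in $\F_{h-1}$, and put $G:=F_{i+h}/F_i$. The class of $G$ depends only on that of $E$, by proposition \ref{unique}. The vectors $e_{i+1},\dots,e_{i+h}$ give an adapted basis of $G$, with exponents $\mu_{i+1}-i\preceq\dots\preceq\mu_{i+h}-i$. So $G$ is a fresco satisfying the assumption of section \ref{beta}, and $\beta(G)$ is a fixed multiple of the polynomial $\rho_{i+1,i+h}(s)$. It depends only on the class of $G$, and it vanishes exactly when $G$ is semi-simple. This proves ii).

By lemma \ref{change}, $(\theta_*F_j)$ is the principal J-H. sequence of the fresco $\theta_*E$, with the same fundamental invariants. The same lemma, applied to $\theta$ and $\theta^{-1}$, shows that $\theta_*F_{i+h}/\theta_*F_i$ is semi-simple if and only if $F_{i+h}/F_i$ is. This proves iii). \qed

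\subsection{Two complements on $\beta$.}

We keep the assumption and the notation of section \ref{beta}. The first complement is proposition 3.2.6 of [B.13], where the modules $T$ below are called normal sub-themes of rank $2$. It shows that our $\beta$ is Barlet's invariant, of which (\ref{formula}) is therefore a closed formula. The case $p=0$ forces $k=2$ and $\beta=1$, which is the convention of [B.13].

\begin{prop}\label{theme}
Suppose that $\beta(E)\neq0$ and $p\neq0$. Then $E$ has normal sub-modules $T$ of rank $2$ which are not semi-simple, and each of them is isomorphic to
$$\A\big/\A(a-\lambda_1b)\big(1+\beta(E)b^p\big)^{-1}\big(a-(\lambda_k+k-2)b\big).$$
\end{prop}

\parag{Proof} Here $p\in\N$, the sequence is principal and $pC\neq0$. So $\mu_k-\mu_j$ is a positive integer for every $j<k$. By (\ref{key}) and lemma \ref{ss}, one such module is $E\cap(Kx_k+Kf_1)$.

Let $T$ be any of them. It does not embed in $E/F_1$, so it meets $F_1$, and it contains $F_1$ because it is normal. It is not contained in $F_{k-1}$. The line $(T/F_1)[b^{-1}]$ is spanned by an eigenvector (lemma \ref{ss}), whose $f_k$-coordinate is a non-zero monomial by (\ref{system}). Dividing by this monomial, we get $z=\sum_{j\ge2}V_jf_j\in T[b^{-1}]$ with
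$$V_k=1,\qquad (\mu_k-\mu_j)V_j-bV_j'=S_jV_{j+1}\quad(2\le j<k).$$
By descending induction $V_j\in\C[[b]]$, and $V_2(0)=1/C$. Put $U:=I_p(S_1V_2)$, so that $U(0)=1/(pC)$. The vector $z+Uf_1$ solves (\ref{char}) for some $c$, and $c=\rho_{1k}$ by lemma \ref{invariant}. Set
$$t:=Cb^{-2}\big(z+(U-U(0))f_1\big).$$
Then $t\in E$ and $t\equiv e_2$ modulo $bE+F_1$, so $(e_1,t)$ is a basis of $T$. Since $(D-\mu_k)f_1=-pf_1$, we find $(a-(\mu_k-2)b)t=(1+C\rho_{1k}b^p)e_1$, as required. \qed

\bigskip

The second complement is the quasi-invariance stated at the end of [B.13]. The exponent is written $+p$ there, which corresponds to replacing $\theta$ by $\theta^{-1}$ in our definition of $\theta_*$.

\begin{prop}\label{weight}
If $p\in\N$, then $\beta(\theta_*E)=\chi^{-p}\beta(E)$, where $\chi=\theta'(0)$.
\end{prop}

\parag{Proof} Put $y:=b^pf_1$. The module $L:=\C[[b]]x_k\oplus\C[[b]]y$ has a simple pole. By lemma \ref{change}, $\tilde D-\mu_k$ acts on $b^nL/b^{n+1}L$ as $D-\mu_k$, whose only eigenvalue there is $n$. So it is bijective on $bL$, and likewise on $b\C[[b]]y$. Hence there are $\tilde y\in y+b\C[[b]]y$ and $\tilde x\in x_k+bL$ with
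$$(\tilde D-\mu_k)\tilde y=0,\qquad(\tilde D-\mu_k)\tilde x=\rho_{1k}\tilde y .$$
The class of $\chi^k\tilde b^{-k}\tilde x$ is a standard generator of $\theta_*(E/F_{k-1})$, congruent to $e_k$ modulo $b$. Take an adapted basis $(\tilde e_j)$ of $\theta_*E$ in which $\tilde e_k$ lifts this class, and put $\tilde f_j:=\tilde b^j\tilde e_j$. By (\ref{modb}), $\tilde e_1\equiv\chi^{k-1}e_1$ modulo $bF_1$. So $\tilde b^p\tilde f_1-\chi^{p+k}\tilde y$ lies in $b\C[[b]]y$. It is killed by $\tilde D-\mu_k$, so it is zero. Thus $\chi^k\tilde x$ solves the equation (\ref{char}) of $\theta_*E$ with $c=\chi^{-p}\rho_{1k}$. \qed

\subsection{An example.}\label{example}

Let $k=3$ and $\lambda_1=\lambda_2=\lambda_3=\lambda$, a rational number $>2$. Let $E(u,v)$ be the fresco given by $S_1=1+ub+vb^2$ and $S_2=1$. Formula (\ref{formula}) gives
$$\rho_{12}=u,\qquad\rho_{23}=0,\qquad\rho_{13}=v .$$
So $E(0,0)$ is semi-simple and $E(0,1)$ is not. For $\tau\in\C$ the vectors
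$$e_3':=e_3+\tau e_2-\tau vb\,e_1,\qquad e_2':=e_2+\tau(1+ub)e_1$$
satisfy $(a-\lambda b)e'_3=e'_2$ and $(a-\lambda b)e'_2=(S_1+\tau ub^2)e_1$. Hence $E(u,v)\simeq E(u,v+\tau u)$.

Let $\varphi$ be a polynomial on the whole of $\F$. Then $\varphi([E(u,v)])$ is a polynomial in $(u,v)$ which does not depend on $v$ when $u\neq0$, and so does not depend on $v$ at all. It takes the same value at $E(0,0)$ and at $E(0,1)$. Therefore $\F_3$ is not the common zero set of polynomials defined on the whole of $\F$. In theorem \ref{main} ii), the set $\F_{h-1}$ cannot be replaced by $\F$, whatever equations are chosen.

\section*{Bibliography}

\begin{itemize}

\item{[B.93]} Barlet, D. {\it Th\'eorie des (a,b)-modules I}, in Complex Analysis and Geometry, Plenum Press (1993), p.~1--43.

\item{[B.09]} Barlet, D. {\it P\'eriodes \'evanescentes et (a,b)-modules monog\`enes}, Bollettino U.M.I. (9) II (2009), p.~651--697.

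\item{[B.11]} Barlet, D. {\it Construction of quasi-invariant holomorphic parameters for the Gauss-Manin connection of a holomorphic map to a curve (second version)}, arXiv:1203.5990.

\item{[B.13]} Barlet, D. {\it Asymptotics of a vanishing period: characterization of semi-simplicity}, arXiv:1301.7589.

\item{[B.23]} Barlet, D. {\it Generalized Brieskorn Modules I: Convergent (a,b)-modules}, arXiv:2307.04395.

\item{[F.1873]} Frobenius, G. {\it Ueber die Integration der linearen Differentialgleichungen durch Reihen}, J. Reine Angew. Math. 76 (1873), p.~214--235.

\end{itemize}

\end{document}
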